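\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}

\title{The Goldberg--Seymour bound fails for intersections of two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Goldberg--Seymour theorem, the chromatic index of a multigraph exceeds its fractional chromatic index by at most one. Aharoni, Berger, Jo\'o, Kotlar and Ziv conjectured that this remains true when matchings are replaced by the common independent sets of two matroids, so that the covering number $\rho$ and the fractional covering number $\rho^*$ of a matroid intersection always satisfy $\rho\le\rho^*+1$. In this paper, we disprove this conjecture.

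For every $k\ge2$, we give two cycle matroids of planar multigraphs for which $\rho=k+1$ and $\rho^*=k-1/7$. The smallest of these pairs has 13 elements. We also show that $\rho-\rho^*$ can be as large as $9/7-o(1)$, and that polynomially many independence queries are not enough to decide whether a given pair of matroids satisfies the conjectured bound.
\end{abstract}

\section{Introduction}

Given two matroids $\M$ and $\N$ on the same ground set, how many common independent sets are needed to cover all of the elements? This question includes the edge-colouring of bipartite multigraphs, where both matroids are partition matroids, as well as Rota's basis conjecture (see~\cite{HR}).

For a family $\mathcal F$ of subsets of a finite set, the \emph{covering number} $\rho(\mathcal F)$ is the least number of members of $\mathcal F$ whose union is the whole set. The \emph{fractional covering number} $\rho^*(\mathcal F)$ is the least total weight of a non-negative weighting of $\mathcal F$ in which every element receives weight at least $1$. We identify a matroid with its family of independent sets, so that the question above asks for $\rho(\M\cap\N)$.

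For a single matroid, Edmonds~\cite{Ed65} showed that $\rho(\M)=\lceil\rho^*(\M)\rceil$. For two matroids the analogous equality can fail. The standard example consists of the cycle matroid of $K_4$ and the partition matroid whose classes are the three perfect matchings of $K_4$, where $\rho^*=2$ and $\rho=3$. In 2006, Aharoni and Berger~\cite{AB} conjectured that one additional set is always enough, in the following sense.

\begin{conjecture}[\cite{AB}]\label{conj:AB}
Any two matroids $\M$ and $\N$ on the same ground set satisfy $\rho(\M\cap\N)\le\max\{\rho(\M),\rho(\N)+1\}$.
\end{conjecture}

Aharoni and Berger proved the bound $2\max\{\rho(\M),\rho(\N)\}$ using topology. This was improved to $\rho(\M)+\rho(\N)$ by Berger and Guo~\cite{BG}, and then to $\rho(\M)+\rho(\N)-1$ by Aharoni, Berger, Jo\'o, Kotlar and Ziv~\cite{ABJKZ}. Arndt, Moseley, Pruhs, Swamy and Zlatin~\cite{AMPSZ} obtained an asymptotically optimal bound when $\max\{\rho(\M),\rho(\N)\}$ is large enough in terms of the size of the ground set.

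There is a close parallel with edge-colouring. Here, a conjecture of Goldberg and Seymour from the 1970s, proved by Chen, Jing and Zang~\cite{CJZ}, gives the following bound.

\begin{theorem}[\cite{CJZ}]\label{thm:GS}
If $\mathcal F$ is the family of matchings of a multigraph, then $\rho(\mathcal F)\le\rho^*(\mathcal F)+1$.
\end{theorem}

In 2012, Aharoni, Berger and Ziv~\cite{ABZ} proposed treating the two problems together in the setting of $2$-polymatroids. The exact analogue of Theorem~\ref{thm:GS} for matroid intersections is stated by Aharoni, Berger, Jo\'o, Kotlar and Ziv as \cite[Conjecture~1.16]{ABJKZ}.

\begin{conjecture}[\cite{ABJKZ}]\label{conj:GS}
Any two matroids $\M$ and $\N$ on the same ground set satisfy $\rho(\M\cap\N)\le\rho^*(\M\cap\N)+1$.
\end{conjecture}

Conjecture~\ref{conj:GS} holds for pairs of strongly base orderable matroids, by a theorem of Davies and McDiarmid~\cite{DM}, and whenever $\rho^*(\M\cap\N)=2$, by a result in~\cite{ABZ}. It predicts that $\rho=\lceil\rho^*\rceil$ unless $\rho^*$ is an integer. In other words, obstructions like the one in $K_4$ should disappear as soon as both matroids have any room to spare.

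\subsection{Our results}

We show that Conjecture~\ref{conj:GS} is false, even for graphic matroids. We write $\M(G)$ for the cycle matroid of a multigraph $G$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$, there are planar multigraphs $G$ and $H$ on the same set of $7k-1$ edges such that
\[\rho^*(\M(G)\cap\M(H))=k-\tfrac17\qquad\text{and}\qquad\rho(\M(G)\cap\M(H))=k+1.\]
\end{theorem}

For $k=2$, these are simple graphs with 8 vertices and 13 edges, listed in Table~\ref{tab:example}. Theorem~\ref{thm:main} also rules out the bound $\rho\le\rho^*+1$ for any class of $2$-polymatroids which includes the intersections of two graphic matroids. For larger $k$, we can widen the gap, as follows.

\begin{theorem}\label{thm:gap}
For every integer $k\ge14$, there are planar multigraphs $G$ and $H$ on the same edge set such that
\[\rho^*(\M(G)\cap\M(H))\le k-\tfrac27+\tfrac1{2k}\qquad\text{and}\qquad\rho(\M(G)\cap\M(H))=k+1.\]
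\end{theorem}

Thus, the constant $1$ in Conjecture~\ref{conj:GS} cannot be replaced by any constant below $9/7$.

We do not settle Conjecture~\ref{conj:AB}, which would imply that the constant $2$ suffices. That conjecture is equivalent to the assertion that $\rho(\M\cap\N)\le k$ whenever $\rho(\M)\le k$ and $\rho^*(\N)\le k-1$. Our next result shows that at least two thirds of this margin is needed.

\begin{theorem}\label{thm:onesided}
For every integer $k\ge2$, there are planar multigraphs $G$ and $H$ on the same edge set such that
\[\rho(\M(G))=k,\qquad\rho^*(\M(H))\le k-\tfrac23+\tfrac{10}{9k},\qquad\text{and}\qquad\rho(\M(G)\cap\M(H))=k+1.\]
\end{theorem}

Finally, we show that the exceptions to Conjecture~\ref{conj:GS} cannot be recognised efficiently.

\begin{theorem}\label{thm:hard}
No algorithm making polynomially many independence queries can decide, for two given matroids $\M$ and $\N$, whether $\rho(\M\cap\N)\le\rho^*(\M\cap\N)+1$.
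\end{theorem}

Our constructions are elementary. They combine several copies of the $K_4$ example so that the copies compete for a few spare colours. We outline this in Section~\ref{sec:outline}.

\section{Preliminaries}\label{sec:prelim}

We use standard matroid terminology (see~\cite{Ox}). All matroids and multigraphs are finite and loopless. The \emph{density} of a matroid $\M$ with ground set $E\neq\emptyset$ is
\[d(\M)=\max_{\emptyset\ne X\subseteq E}\frac{|X|}{\rk(X)}.\]
We will use the following consequences of Edmonds' matroid partition theorem and his description of the matroid intersection polytope (see also \cite{AB} and \cite[Theorems~1.12 and~1.13]{ABJKZ}).

\begin{theorem}[\cite{Ed65,Ed70}]\label{thm:edmonds}
For any matroids $\M$ and $\N$ on the same ground set, we have $\rho^*(\M)=d(\M)$, $\rho(\M)=\lceil d(\M)\rceil$ and $\rho^*(\M\cap\N)=\max\{d(\M),d(\N)\}$.
\end{theorem}

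In the cycle matroid $\M(G)$ of a multigraph $G$, a set of edges is independent if it contains no cycle, where two parallel edges count as a cycle. We write $\rk_G$ for its rank function and $d(G)$ for its density. For $\gamma\ge1$, the \emph{$\gamma$-excess} of $G$ is
\[\ex_\gamma(G)=\max_{X\subseteq E(G)}\big(|X|-\gamma\cdot\rk_G(X)\big).\]
Note that $\ex_\gamma(G)\ge0$, with equality exactly when $d(G)\le\gamma$.

A \emph{$k$-colouring} of $G$ is a map from $E(G)$ to $[k]=\{1,\dots,k\}$, and it is \emph{acyclic} if no cycle is monochromatic. Thus, for multigraphs $G$ and $H$ on the same edge set, $\rho(\M(G)\cap\M(H))\le k$ if and only if some $k$-colouring is acyclic in both $G$ and $H$.

Some of our constructions will produce edges belonging to only one of $G$ and $H$. In this case, we add each such edge to the other multigraph as a pendant edge. This preserves planarity and the density, and creates no cycles, so we will ignore these added edges from now on.

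\section{Proof outlines}\label{sec:outline}

Here, we introduce our two ingredients and state the three key lemmas. These lemmas are proved in Sections~\ref{sec:parity} and~\ref{sec:junction}, and Theorems~\ref{thm:main} to~\ref{thm:onesided} are deduced from them in Section~\ref{sec:examples}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. Throughout, $k\ge2$ is an integer.

\subsection{The obstruction}

We start from the $K_4$ example, with the edges of one star replaced by parallel classes. Let $A_1,A_2,A_3$ be disjoint sets of $k-1$ edges each, and let $b_1,b_2,b_3$ be three further edges. The \emph{tetrahedron} $K$ is the multigraph with vertices $u_0,u_1,u_2,u_3$ in which the edges of $A_i$ join $u_0$ to $u_i$, and
\[b_1=u_2u_3,\qquad b_2=u_1u_3,\qquad b_3=u_1u_2.\]
For each $i\in[3]$, the \emph{bundle} $P_i$ is the multigraph with two vertices and the $k$ parallel edges $A_i\cup\{b_i\}$. A colouring of $K$ gives a colouring of each of its three bundles.

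\begin{lemma}\label{lem:parity}
Every acyclic $k$-colouring of $K$ fails to be acyclic in at least two of the bundles $P_1,P_2,P_3$.
\end{lemma}

The tetrahedron and the bundles all have density exactly $k$, so this does not yet contradict Conjecture~\ref{conj:GS}. We need to bring both densities below $k$. Adding one edge to a common spanning structure, or deleting one, would not obviously help, as any slack we create might be used to remove the obstruction. We therefore use slack in two controlled ways. First, several tetrahedra will share the same slack. A fractional cover can divide it between them, but a colouring has to choose which tetrahedra benefit. Second, the bundles will be given enough slack to excuse one failure, while Lemma~\ref{lem:parity} shows that there are always two.

\subsection{Junctions}

Both steps are carried out by the following operation. A \emph{marked} multigraph is one with a distinguished edge and a distinguished end of that edge.

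\begin{defn}\label{def:junction}
Let $G_1,\dots,G_g$ be disjoint marked multigraphs, where $G_i$ has marked edge $x_i$ with marked end $v_i$, and let $h\in[k]$. The \emph{junction} $J_h(G_1,\dots,G_g)$ is formed as follows.
\begin{itemize}
\item Identify $v_1,\dots,v_g$ into a single vertex $s$, and add a new vertex $t$.
\item For each $i\in[g]$, detach the marked end of $x_i$ from $s$ and attach it to $t$.
\item Add $k-h$ new parallel edges between $s$ and $t$. We call the set of these edges the \emph{spine}.
\end{itemize}
\end{defn}

In matroid terms, this is an elementary lift of a direct sum (see~\cite{Ox}), with $k-h$ parallel copies of the lifting element retained. These copies leave exactly $h$ colours free to make use of the lift, which gives the following.

\begin{lemma}\label{lem:failures}
Every acyclic $k$-colouring of $J_h(G_1,\dots,G_g)$ is acyclic in $G_i$ for all but at most $h$ indices $i\in[g]$.
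\end{lemma}

For the density, on the other hand, the $h$ spare colours can be spread over all $g$ multigraphs.

\begin{lemma}\label{lem:density}
In the setting of Definition~\ref{def:junction}, let $0<\delta\le1$ and $\gamma=k-\delta$. Suppose that $d(G_i-x_i)\le\gamma$ for each $i\in[g]$, and that
\[h\ge\delta+\sum_{i=1}^g\ex_\gamma(G_i).\]
Then $d(J_h(G_1,\dots,G_g))\le\gamma$.
\end{lemma}

We always mark the tetrahedron at the edge $b_1$ and its end $u_2$, and the bundle $P_i$ at the edge $b_i$ and either of its ends. For Theorem~\ref{thm:main}, we take $G$ to be a junction of two tetrahedra and $H$ to be a junction of their six bundles, with $h=1$ in both cases. The case $k=2$ is shown in Table~\ref{tab:example}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccccc|c}
edge & $a_1^j$ & $a_2^j$ & $a_3^j$ & $b_1^j$ & $b_2^j$ & $b_3^j$ & $z$\\\hline
ends in $G$ & $u_0^ju_1^j$ & $u_0^js$ & $u_0^ju_3^j$ & $tu_3^j$ & $u_1^ju_3^j$ & $u_1^js$ & $st$\\
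ends in $H$ & $sw_1^j$ & $sw_2^j$ & $sw_3^j$ & $tw_1^j$ & $tw_2^j$ & $tw_3^j$ & $st$
\end{tabular}
\caption{Two planar graphs on the same 13 edges, where $j\in\{1,2\}$. Both have density $13/7$, but every $2$-colouring has a monochromatic cycle in one of them.}\label{tab:example}
\end{table}

For Theorem~\ref{thm:gap}, we first join the three bundles of each tetrahedron with $h=1$. This lowers their density to $k-1/4$, and by Lemma~\ref{lem:parity} it removes no obstruction. Reaching density $k-\delta$ then costs about $3\delta$ spare colours per tetrahedron in $G$, and about $4\delta-1$ in $H$. Some tetrahedron receives no spare colour as long as $3\delta+(4\delta-1)<1$, that is, $\delta<2/7$.

\section{A parity obstruction: proof of Lemma~\ref{lem:parity}}\label{sec:parity}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $c$ be an acyclic $k$-colouring of $K$. Each colour class is a forest on four vertices, so has at most three edges. As $K$ has $3k$ edges, each class has exactly three edges.

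For each $i\in[3]$, the $k-1$ parallel edges in $A_i$ have distinct colours, so exactly one colour $m_i$ is missing from $A_i$. Note that $c$ is acyclic in $P_i$ if and only if $c(b_i)=m_i$. For each colour $q\in[k]$, let $S_q=\{i\in[3]:m_i=q\}$. The colour $q$ appears $3-|S_q|$ times on $A_1\cup A_2\cup A_3$, and hence $|S_q|$ times on $\{b_1,b_2,b_3\}$. Therefore, $(c(b_1),c(b_2),c(b_3))$ is a rearrangement of $(m_1,m_2,m_3)$.

Suppose for contradiction that $c(b_i)=m_i$ for two indices $i$. Then this also holds for the third index. Thus, the class of each colour $q$ consists of the edges $b_i$ with $i\in S_q$, and one edge from each $A_i$ with $i\notin S_q$. As the sets $S_q$ partition $[3]$, one of them has odd size. If $S_q=[3]$, then $b_1,b_2,b_3$ form a monochromatic triangle. If $S_q=\{i\}$, then $b_i$ forms a monochromatic triangle with the edges of colour $q$ from $u_0$ to its two ends. In either case, $c$ is not acyclic in $K$, a contradiction.
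\end{proof}

\section{Sharing spare colours: proofs of Lemmas~\ref{lem:failures} and~\ref{lem:density}}\label{sec:junction}

In this section, we use the notation of Definition~\ref{def:junction} and write $J=J_h(G_1,\dots,G_g)$.

\begin{proof}[Proof of Lemma~\ref{lem:failures}]
Take an acyclic $k$-colouring of $J$, and let $I$ be the set of indices $i$ for which $G_i$ has a monochromatic cycle, $C_i$ say. For each $i\in I$, we have $x_i\in C_i$, since otherwise $C_i$ would also be a cycle of $J$. Hence, in $J$, the edges of $C_i$ form an $s$--$t$ path whose internal vertices lie in $V(G_i)\setminus\{v_i\}$.

Together with the edges of the spine, this gives $|I|+k-h$ monochromatic $s$--$t$ paths in $J$, any two of which form a cycle. Their colours must therefore be distinct, so $|I|+k-h\le k$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $X\subseteq E(J)$, and let $X_i=X\cap E(G_i)$ for each $i\in[g]$. We need to show that $|X|\le\gamma\cdot\rk_J(X)$.

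Suppose first that $X$ contains an $s$--$t$ path. Then identifying $s$ with $t$ reduces the rank of $X$ by exactly one. This identification turns the spine into loops, and the rest of $J$ into the multigraphs $G_1,\dots,G_g$ glued at a single vertex. Thus, $\rk_J(X)=1+\sum_i\rk_{G_i}(X_i)$, and so
\[|X|-\gamma\cdot\rk_J(X)\le(k-h)-\gamma+\sum_{i=1}^g\big(|X_i|-\gamma\cdot\rk_{G_i}(X_i)\big)\le\delta-h+\sum_{i=1}^g\ex_\gamma(G_i)\le0.\]

Now suppose that $X$ contains no $s$--$t$ path, and, in particular, no edge of the spine. A cycle in $X$ through $t$ would use two distinct edges $x_i$ and $x_j$. It would then also pass through $s$, as this is the only other way to get from $G_i$ to $G_j$, and so it would contain an $s$--$t$ path. Hence, no cycle in $X$ contains a marked edge. If $m$ is the number of marked edges in $X$, it follows that $\rk_J(X)=m+\sum_i\rk_{G_i}(X_i\setminus\{x_i\})$. Using that $\gamma\ge1$ and $d(G_i-x_i)\le\gamma$, we conclude that
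\[|X|=m+\sum_{i=1}^g|X_i\setminus\{x_i\}|\le\gamma\cdot\rk_J(X).\qedhere\]
\end{proof}

\section{The counterexamples: proofs of Theorems~\ref{thm:main} to~\ref{thm:onesided}}\label{sec:examples}

The \emph{book} of a tetrahedron is the junction $B=J_1(P_1,P_2,P_3)$ of its three bundles. We mark $B$ at the edge $b_1$ and the end that $b_1$ shares with $b_2$ and $b_3$. In order to apply Lemma~\ref{lem:density}, we need the following estimates.

\begin{lemma}\label{lem:numbers}
Let $0<\delta\le1$ and $\gamma=k-\delta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $i\in[3]$, we have $d(P_i-b_i)=k-1$ and $\ex_\gamma(P_i)=\delta$.
\item We have $d(K)=k$, $d(K-b_1)\le k-1/3$ and $\ex_\gamma(K)\le3\delta$.
\item We have $d(B-b_1)\le k-1/3$ and, if $\delta\ge1/4$, then $\ex_\gamma(B)\le4\delta-1$.
\end{enumerate}
\end{lemma}

We also need to know that $k+1$ colours suffice. Call a $(k+1)$-colouring \emph{standard} if each copy of a set $A_i$, and each spine, is coloured with distinct colours from $[k-1]$, each copy of $b_1$ has colour $k$, and each copy of $b_2$ or $b_3$ has colour $k+1$. Since a spine has at most $k-1$ edges, such a colouring always exists.

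\begin{lemma}\label{lem:standard}
Let $F$ be a tetrahedron, a junction of tetrahedra, a junction of bundles, or a junction of books. Then $F$ is planar, and every standard colouring of $F$ is acyclic.
\end{lemma}

These two lemmas are proved in Section~\ref{sec:simple}. In each of the following proofs, $K^1,K^2,\dots$ are disjoint copies of the tetrahedron. In each case, Lemma~\ref{lem:standard} shows that $G$ and $H$ are planar and that $\rho(\M(G)\cap\M(H))\le k+1$. By Theorem~\ref{thm:edmonds}, it therefore remains to bound the densities, and to show that no $k$-colouring is acyclic in both $G$ and $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=J_1(K^1,K^2)$, and let $H$ be the junction, with $h=1$, of the six bundles of $K^1$ and $K^2$. Use the same $k-1$ edges for the two spines. Then $G$ and $H$ have the same $6k+(k-1)=7k-1$ edges.

Both multigraphs have 8 vertices, so their densities are at least $(7k-1)/7=k-1/7$. Now let $\delta=1/7$. As $1=\delta+2\cdot3\delta=\delta+6\cdot\delta$, Lemma~\ref{lem:density} and Lemma~\ref{lem:numbers}(a) and (b) show that both densities are also at most $k-1/7$.

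Suppose for contradiction that some $k$-colouring is acyclic in both $G$ and $H$. By Lemma~\ref{lem:failures} applied to $G$, it is acyclic in at least one of $K^1$ and $K^2$. By Lemma~\ref{lem:parity}, it then fails to be acyclic in at least two bundles. This contradicts Lemma~\ref{lem:failures} applied to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\delta=2/7-1/(2k)$. As $k\ge14$, we have $1/4\le\delta<1/3$. Let
\[h=\lceil\delta+k\cdot3\delta\rceil\qquad\text{and}\qquad h'=\lceil\delta+k(4\delta-1)\rceil.\]
These are positive integers, and
\begin{equation}\label{eq:budget}
h+h'<7k\delta-k+2\delta+2=k-\tfrac32+2\delta<k.
\end{equation}
In particular, $h,h'\in[k]$. For each $j\in[k]$, let $B^j$ be the book of $K^j$, and let
\[G=J_h(K^1,\dots,K^k)\qquad\text{and}\qquad H=J_{h'}(B^1,\dots,B^k),\]
where all of the spines are disjoint. By Lemma~\ref{lem:density} and Lemma~\ref{lem:numbers}(b) and (c), both $G$ and $H$ have density at most $k-\delta$.

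Suppose for contradiction that some $k$-colouring is acyclic in both $G$ and $H$. By Lemma~\ref{lem:failures}, it fails to be acyclic in at most $h$ of the tetrahedra and at most $h'$ of the books. Thus, by \eqref{eq:budget}, there is some $j\in[k]$ for which it is acyclic in both $K^j$ and $B^j$. By Lemma~\ref{lem:failures} applied to $B^j$, it fails to be acyclic in at most one bundle of $K^j$. This contradicts Lemma~\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $g=\lceil k/2\rceil$ and $h=2g-1$, so that $h\in[k]$. Let $G$ be the disjoint union of $K^1,\dots,K^g$, and let $H$ be the junction, with parameter $h$, of their $3g$ bundles. By Lemma~\ref{lem:numbers}(b), we have $d(G)=k$, and hence $\rho(\M(G))=k$. Let
\[\delta=\frac{h}{3g+1}=\frac23-\frac5{3(3g+1)}\ge\frac23-\frac{10}{9k}.\]
As $h=\delta+3g\cdot\delta$, Lemma~\ref{lem:density} and Lemma~\ref{lem:numbers}(a) give $d(H)\le k-\delta$.

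By Lemma~\ref{lem:parity}, any acyclic $k$-colouring of $G$ fails to be acyclic in at least $2g>h$ bundles. By Lemma~\ref{lem:failures}, it is therefore not acyclic in $H$.
\end{proof}

\section{Recognising the exceptions: proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We now show that, if we do not insist on graphic matroids, then any obstruction at density $k$ can be moved below density $k$. The \emph{nullity} of a set $X$ in a matroid is $|X|-\rk(X)$. The sets of nullity at most $1$ are the independent sets of another matroid, called the \emph{elongation} (see~\cite{Ox}), in which $X$ has rank $\min\{|X|,\rk(X)+1\}$.

\begin{lemma}\label{lem:elongation}
Let $\M$ and $\N$ be matroids on the same ground set with $\rho(\M),\rho(\N)\le k$. Take $2k+1$ disjoint copies of this pair, and let $\M'$ and $\N'$ be the elongations of the direct sums of the copies of $\M$ and of $\N$, respectively. Then $\rho^*(\M'\cap\N')<k$, and $\rho(\M'\cap\N')\le k$ if and only if $\rho(\M\cap\N)\le k$.
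\end{lemma}

\begin{proof}
Let $X$ be a non-empty set with rank $r$ in the direct sum of the copies of $\M$. Then $|X|\le kr<k(r+1)$, and also $|X|<k|X|$ as $k\ge2$. Hence $d(\M')<k$. Similarly $d(\N')<k$, and so $\rho^*(\M'\cap\N')<k$ by Theorem~\ref{thm:edmonds}.

If $\rho(\M\cap\N)\le k$, then using the same cover in every copy shows that $\rho(\M'\cap\N')\le k$. Conversely, take a cover by $k$ members of $\M'\cap\N'$. Nullity is additive over direct sums, so each of these sets is dependent in at most one copy of $\M$ and at most one copy of $\N$. Among the $2k+1$ copies of the pair, there is therefore one in which all $k$ sets are independent in both matroids. Thus, $\rho(\M\cap\N)\le k$.
\end{proof}

We combine this with the following result of B\'erczi and Schwarcz~\cite{BS}.

\begin{theorem}[\cite{BS}]\label{thm:BS}
No algorithm making polynomially many independence queries can decide whether the common ground set of two given matroids can be partitioned into two common bases.
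\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\M$ and $\N$ be matroids on a non-empty ground set $E$. Using Edmonds' matroid partition algorithm~\cite{Ed65}, we can check with polynomially many queries whether $E$ is a union of two disjoint bases in each of the matroids separately. If not, then there is no partition into two common bases. Otherwise, there is such a partition exactly when $\rho(\M\cap\N)\le2$.

In this case, let $\M'$ and $\N'$ be given by Lemma~\ref{lem:elongation} with $k=2$. Since $1\le\rho^*(\M'\cap\N')<2$, we have
\[\rho(\M'\cap\N')\le\rho^*(\M'\cap\N')+1\iff\rho(\M'\cap\N')\le2\iff\rho(\M\cap\N)\le2.\]
The new matroids have $5|E|$ elements. An independence query to either of them can be answered with at most $5|E|$ queries to $\M$ or $\N$, by computing the rank in each copy greedily. An algorithm as in Theorem~\ref{thm:hard} would therefore contradict Theorem~\ref{thm:BS}.
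\end{proof}

\section{Proofs of the simple multigraph lemmas}\label{sec:simple}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
Part (a) is immediate, as $P_i$ consists of $k$ parallel edges.

For (b), an edge set of rank $1$ in $K$ lies in a parallel class, so has at most $k-1$ edges. An edge set of rank $2$ either spans three vertices, and has at most $\max\{2k-1,3\}=2k-1$ edges, or lies in some $A_i\cup\{b_i\}$, and has at most $k$ edges. As $K$ has rank $3$ and $3k$ edges, we get $d(K)=k$. Hence, $|X|-\gamma\cdot\rk_K(X)\le\delta\cdot\rk_K(X)\le3\delta$ for every $X\subseteq E(K)$. The same counts show that every non-empty $X\subseteq E(K)\setminus\{b_1\}$ satisfies $|X|\le k\cdot\rk_K(X)-1\le(k-1/3)\rk_K(X)$.

For (c), Lemma~\ref{lem:density} and part (a) show that a junction of $m$ bundles with $h=1$ has density at most $k-1/(m+1)$. The multigraph $B-b_1$ consists of $J_1(P_2,P_3)$ and the $k-1$ parallel edges $A_1$, glued at a single vertex, so $d(B-b_1)\le k-1/3$. Furthermore, $B$ has density at most $k-1/4$ and rank $4$. Thus, if $\delta\ge1/4$, then $|X|-\gamma\cdot\rk_B(X)\le(\delta-1/4)\rk_B(X)\le4\delta-1$ for every $X\subseteq E(B)$.
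\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
We first show that a junction of planar multigraphs $G_1,\dots,G_g$ is planar. In the junction, the edges of $G_i$ together with a single edge $st$ form a copy of $G_i$ in which $x_i$ is subdivided, and this is planar. Gluing planar multigraphs along a common edge preserves planarity, as does duplicating or deleting that edge. Since tetrahedra and bundles are planar, so are books, and so is $F$.

Now take a standard colouring, and call an edge \emph{heavy} if it is not a copy of $b_1$, $b_2$ or $b_3$. In a tetrahedron or a bundle, the heavy edges form a tree once each set $A_i$ is replaced by a single edge. As no marked edge is heavy, forming a junction glues such trees at $s$ and adds the spine as a pendant parallel class. Hence, the only cycles of heavy edges in $F$ consist of two edges in the same set $A_i$ or the same spine, and none of these is monochromatic.

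It remains to consider the colours $k$ and $k+1$. In a tetrahedron, these classes are a single edge and a path. In a junction of bundles, both are stars centred at $t$. In a junction of tetrahedra or of books, the class of colour $k$ is a star centred at $t$, and the class of colour $k+1$ is a union of paths which meet only at $s$. In each case, both classes are forests.
\end{proof}

\end{document}
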